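\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}
\setenumerate{label={\rm(\alph*)}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T^N}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
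\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bm}{\mathbf m}
\newcommand{\bq}{\mathbf q}
\newcommand{\bg}{\mathbf g}
\newcommand{\bh}{\mathbf h}
\newcommand{\be}{\mathbf e}
\newcommand{\bp}{\boldsymbol\varphi}
\newcommand{\bs}{\boldsymbol\psi}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\qv}[1]{\langle\!\langle #1\rangle\!\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Incompressible limit with general stochastic forcing]{Incompressible limit for compressible fluids with general stochastic forcing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the low Mach number limit of the isentropic Navier--Stokes system on the torus, for ill-prepared data of finite energy and a multiplicative noise with arbitrary Lipschitz dependence on the momentum. Once the acoustic oscillations are filtered out, the solutions converge in law, strongly in $L^2$, to a martingale solution of an averaged system. In this system the acoustic waves enter the noise that acts on the incompressible flow. In two dimensions the limit is unique. The expected stochastic incompressible Navier--Stokes system is the limit for all data if and only if, at unit density, the noise is affine in the momentum with constant scalar coefficients. This is the case treated by Breit, Feireisl and Hofmanov\'a.
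\end{abstract}

\subjclass[2020]{60H15, 35R60, 76N10, 35Q30}
\keywords{Compressible fluids, stochastic Navier--Stokes equations, low Mach number limit, acoustic waves, averaging, martingale solution}
\maketitle

\section{Introduction}

At small Mach number, the motion of a compressible fluid splits into a slow solenoidal flow and fast acoustic waves. Klainerman and Majda \cite{KM} justified the incompressible equations for the slow flow in the class of smooth solutions, and Lions and Masmoudi \cite{LM1,LM2} did so for the weak solutions of Lions \cite{Li}. On a periodic domain the waves persist in the limit unless the data are well prepared. They nevertheless leave the slow flow alone, because the mean force they exert through the convective term is a gradient.

The present paper examines what becomes of this decoupling when the fluid is driven by a noise that depends on its velocity. On the torus $\T=(\R/2\pi\Z)^N$, $N=2,3$, and on a time interval $(0,T)$, we let $\ep\to0$ in
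\begin{equation}\label{NS}
\begin{aligned}
\dd\vr+\dv(\vr\bu)\dd t&=0,\\
\dd(\vr\bu)+\Big[\dv(\vr\bu\otimes\bu)-\nu\Delta\bu-(\lambda+\nu)\nabla\dv\bu+\frac1{\ep^2}\nabla\vr^\gamma\Big]\dd t&=\Phi(\vr,\vr\bu)\dd W .
\end{aligned}
\end{equation}
Here $\gamma>N/2$, $\nu>0$, $\lambda+\frac23\nu\ge0$, and
$\Phi(\vr,\vr\bu)\dd W=\sum_j\bg_j(x,\vr,\vr\bu)\dd\beta_j$
with independent Brownian motions $\beta_j$. The formal limit is
\begin{equation}\label{naive}
\dd\bu+\big[\dv(\bu\otimes\bu)-\nu\Delta\bu+\nabla\pi\big]\dd t=\Phi(1,\bu)\dd W,\qquad\dv\bu=0 .
\end{equation}

Breit, Feireisl and Hofmanov\'a \cite{BFH16} proved convergence in law to \eqref{naive} for coefficients $\bg_j=\bh_j(x,\vr)+\alpha_j\vr\bu$ with constants $\alpha_j\in\R$. They pointed out that a nonlinear dependence on the velocity lies beyond their method, although the existence theory \cite{BH,BFH17,BFH18} allows it. Mensah \cite{Me} obtained \eqref{naive} for a nonlinear, compactly supported noise on $\R^3$, where the waves disperse. Chen, Coti Zelati and Yeung \cite{CCY} derived a linear acoustic limit for a noise that vanishes with $\ep$. To our knowledge, the periodic problem with a general noise has remained open.

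We solve it here, and the answer is not \eqref{naive}. The limit consists of a solenoidal velocity $\bu$ and an acoustic wave, which solve a closed system together. The velocity $\bw_\theta$ of the wave depends on a phase $\theta$ ranging over a compact group $\G$, and the equation for $\bu$ reads
\begin{equation}\label{true}
\dd\bu+\big[\dv(\bu\otimes\bu)-\nu\Delta\bu+\nabla\pi\big]\dd t=\int_\G\Phi(1,\bu+\bw_\theta)\,\cW(\mathrm dt,\mathrm d\theta),
\end{equation}
with a noise $\cW$ that is white in $t$ and in $\theta$. This holds for all $\gamma>N/2$ and all data of bounded energy (Theorem \ref{thm:main}), and for $N=2$ the limit is unique (Theorem \ref{thm:2d}). We then prove that \eqref{naive} is the limit for all data \emph{if and only if}
\begin{equation}\label{affine}
\bg_j(x,1,\bq)=\bh_j(x)+\alpha_j\bq\quad\text{with constants }\alpha_j\in\R,\qquad j\ge1,
\end{equation}
see Theorem \ref{thm:sharp}. Thus the restriction in \cite{BFH16} is necessary for its conclusion. Even a friction noise $\alpha(x)\vr\bu\dd\beta$ with nonconstant $\alpha$ leads to a different limit. Well-prepared data are no remedy, since the noise generates waves by itself (Example \ref{ex}).

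Since the waves appear in \eqref{true}, their own equation has to be found. This raises two difficulties:
\begin{itemize}
\item that equation contains the quadratic part of the pressure, which the energy bounds only in $L^1$, and there is no estimate for derivatives of the density;
\item the noise coefficients oscillate rapidly in time, so the stochastic integrals do not converge to integrals against $W$.
\end{itemize}
The first is overcome by an asymptotic equipartition identity (Proposition \ref{prop:equi}). It shows that the high frequencies of the density carry as much energy as those of the acoustic velocity, and the latter are controlled by viscosity. The proof uses test functions of the form $\nabla\Delta^{-1}b(\vr)$, familiar from \cite{Li,FNP}, with a particular choice of $b$. We are not aware of the resulting strong convergence, for arbitrary weak solutions, even when $\Phi=0$. The second difficulty is overcome by averaging the covariance of the noise.

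Several ingredients come from earlier work. Filtering by the wave group is due to Schochet \cite{Sc} and Grenier \cite{Gr}, and was applied to weak solutions in \cite{LM1}. The deterministic part of our limit system is the resonant system studied by Gallagher \cite{Ga}, Masmoudi \cite{Ma} and Danchin \cite{Da}, who justify it for regular solutions or by comparison with a regular limit. Averaging of covariances goes back to Khasminskii \cite{Kh}; for rapidly oscillating stochastic PDEs see \cite{FM,HK,LLM}. The use of a white noise on an auxiliary space is borrowed from the theory of martingale measures \cite{EM}.

Section \ref{sec:frame} fixes the setting and states the three theorems. They are proved in Sections \ref{sec:main}, \ref{sec:2d} and \ref{sec:sharp}. The Appendix contains two lemmas on averaging.

\section{Mathematical framework and the main results}\label{sec:frame}

The torus carries the normalized Lebesgue measure, and $Q=(0,T)\times\T$. We write $\la\cdot,\cdot\ra$ for the $L^2(\T)$ pairing and $\|\cdot\|_p$ for the $L^p(\T)$ norm. The Helmholtz projection onto solenoidal fields, constants included, is $\cP$, and $\cQ=I-\cP$. The projection onto the Fourier modes $|k|\le K$ is $\Pi_K$, and $\Pi_K^\perp=I-\Pi_K$.

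The process $W=(\beta_j)_{j\ge1}$ is a cylindrical Wiener process on $\ell^2$. The coefficients $\bg_j:\T\times[0,\infty)\times\R^N\to\R^N$ are continuous, of class $C^1$ in $(\vr,\bq)$, and satisfy the conditions of \cite{BH}:
\begin{equation}\label{growth}
\sum_j|\bg_j(x,\vr,\bq)|^2\le C\big(\vr^2+\vr^{\gamma+1}+|\bq|^2\big),\qquad
\sum_j|\nabla_{\vr,\bq}\,\bg_j(x,\vr,\bq)|^2\le C\big(1+\vr^{\gamma-1}\big).
\end{equation}
These conditions and $\gamma>N/2$ are assumed throughout. We write $\bg=(\bg_j)_j$ and set
\[
\Gamma_{\bp}(\bv)=\big(\la\bg_j(\cdot,1,\bv),\bp\ra\big)_j\in\ell^2 .
\]
This is a Lipschitz function of $\bv\in L^2$.

\subsection{The acoustic group}

Let $\cH^s=W^{s,2}(\T;\R\times\R^N)$ and $\cH=\cH^0$. Put $c=\sqrt\gamma$ and
\[
L(r,\bm)=-c\,(\dv\bm,\nabla r).
\]
This operator is skew-adjoint. Its kernel consists of the pairs with $r$ constant and $\bm$ solenoidal. The remaining eigenfunctions are $(1,\mp k/|k|)e^{ik\cdot x}$, $k\ne0$, with eigenvalues $\pm ic|k|$.

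Each $|k|$ can be written uniquely as $n\sqrt d$ with $n\in\mathbb N$ and $d$ square-free. Let
\[
\G=\prod_{d\ \text{square-free}}\R/2\pi\Z,\qquad\iota(\tau)=(c\sqrt d\,\tau)_d\in\G,\qquad\theta^\ep_t=\iota(t/\ep),
\]
and let $\mathrm d\theta$ be the Haar probability measure on $\G$. For $\theta\in\G$, let $S_\theta$ be the identity on $\ker L$, and let it multiply the eigenfunctions with eigenvalue $\pm icn\sqrt d$ by $e^{\pm in\theta_d}$. Then $(S_\theta)$ is a strongly continuous group of real isometries on every $\cH^s$. It commutes with $\Pi_K$, and $S_{\iota(\tau)}=e^{\tau L}$.

For $V=(r,\bm)\in\cH$ and a trigonometric polynomial $\Psi=(\chi,\bp)$ we always write
\[
S_\theta V=(r_\theta,\bm_\theta),\qquad\bm_\theta=\bu+\bw_\theta,\qquad S_\theta\Psi=(\chi_\theta,\bp_\theta).
\]
Here $\bu=\cP\bm$ does not depend on $\theta$, and $\bw_\theta$ is a gradient. Define
\begin{align*}
D_\Psi(\theta,V)&=\la\bm_\theta\otimes\bm_\theta,\nabla\bp_\theta\ra+\frac{\gamma-1}2\la r_\theta^2,\dv\bp_\theta\ra+\la\bm_\theta,\nu\Delta\bp_\theta+(\lambda+\nu)\nabla\dv\bp_\theta\ra,\\
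\sigma_\Psi(\theta,V)&=\Gamma_{\bp_\theta}(\bm_\theta).
\end{align*}
Both functions are continuous on $\G\times\cH$, with quadratic and linear growth, respectively.

Finally, let $\mathfrak V=L^2(\G;\ell^2)$. Fix an orthonormal basis $(f_i)$ of $\mathfrak V$ consisting of normalized real and imaginary parts of characters, multiplied by coordinate vectors of $\ell^2$. A cylindrical Wiener process $\cW$ on $\mathfrak V$ is identified with its coordinates $(\cW^i)$ in this basis. The coordinates with constant $f_i$ form a cylindrical Wiener process on $\ell^2$, which we denote by $W$.

\subsection{The concept of solution and the main results}

The energy of a state $(\vr,\bm)$, where $\bm=\vr\bu$, is
\[
\cE=\int_{\T}\Big[\frac{|\bm|^2}{2\vr}+\frac{H(\vr)}{\ep^2}\Big]\dd x,\qquad H(\vr)=\frac{\vr^\gamma-1-\gamma(\vr-1)}{\gamma-1},
\]
with the convention $0/0=0$. Stochastic bases are complete and right-continuous.

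\begin{definition}\label{def:sol}
A dissipative martingale solution to \eqref{NS} consists of a stochastic basis, a cylindrical Wiener process $W$ on it, and a pair $(\vr,\bu)$ such that almost surely:
\begin{enumerate}
\item $\bu\in L^2(0,T;W^{1,2})$, and $\vr\ge0$ and $\bm=\vr\bu$ are adapted processes with paths in $C_w([0,T];L^\gamma)$ and $C_w([0,T];L^{2\gamma/(\gamma+1)})$, respectively;
\item the equations \eqref{NS} hold when tested with smooth functions of $x$ and integrated over any interval $[0,t]$, and so does
\begin{equation}\label{renorm}
\partial_tb(\vr)+\dv(b(\vr)\bu)+\big(\vr b'(\vr)-b(\vr)\big)\dv\bu=0
\end{equation}
for every $b\in C^1[0,\infty)$ that is constant for large arguments;
\item $\sup_t\cE(t)<\infty$, and for all $t$
\begin{equation}\label{EI}
\cE(t)+\nu\int_0^t\|\nabla\bu\|_2^2\dd s\le\cE(0)+\frac12\int_0^t\!\int_{\T}\frac{|\bg(x,\vr,\bm)|_{\ell^2}^2}{\vr}\dd x\dd s+M_E(t),
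\end{equation}
where $M_E$ is a continuous local martingale with $M_E(0)=0$.
\end{enumerate}
\end{definition}

Such solutions are constructed in \cite[Section 2]{BFH17} for $C^1$ coefficients with $\bg_j(\cdot,0,0)=0$ and $\sum_j\|\nabla_{\vr,\bq}\,\bg_j\|_\infty<\infty$. The data there have total mass bounded above and below and an energy with finite moments; see also \cite[Chapter 4]{BFH18}. Our theorems apply to any solutions, however obtained.

\begin{definition}\label{def:lim}
A martingale solution to the \emph{averaged system} consists of a stochastic basis, a cylindrical Wiener process $\cW$ on $\mathfrak V$, and an adapted process $V$ with paths in $C_w([0,T];\cH)\cap L^2(0,T;\cH^1)$, such that for every trigonometric polynomial $\Psi$
\begin{equation}\label{avg}
\la V(t),\Psi\ra=\la V(0),\Psi\ra+\int_0^t\!\int_\G D_\Psi(\theta,V)\dd\theta\dd s+\int_0^t\big(\sigma_\Psi(\cdot,V),\mathrm d\cW\big)_{\mathfrak V}.
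\end{equation}
\end{definition}

For a solenoidal trigonometric polynomial $\bp$ put
\[
\cM_{\bp}(\bu)(t)=\la\bu(t)-\bu(0),\bp\ra-\int_0^t\big[\la\bu\otimes\bu,\nabla\bp\ra+\nu\la\bu,\Delta\bp\ra\big]\dd s .
\]
By Lemma \ref{lem:id}, equation \eqref{avg} with $\Psi=(0,\bp)$ becomes the weak form of \eqref{true}:
\begin{equation}\label{trueweak}
\cM_{\bp}(\bu)(t)=\int_0^t\big(\Gamma_{\bp}(\bu+\bw_\cdot),\mathrm d\cW\big)_{\mathfrak V}.
\end{equation}
A martingale solution to \eqref{naive} is instead an adapted solenoidal process $\bu$, with paths in $C_w([0,T];L^2)\cap L^2(0,T;W^{1,2})$, such that $\cM_{\bp}(\bu)=\int_0^\cdot\Gamma_{\bp}(\bu)\cdot\mathrm dW$ for all such $\bp$.

Given a solution $(\vr_\ep,\bu_\ep,W_\ep)$ to \eqref{NS}, we use two sets of variables:
\begin{align*}
U_\ep&=(r_\ep,\bm_\ep)=\Big(c\,\frac{\vr_\ep-1}\ep,\ \vr_\ep\bu_\ep\Big),&V_\ep(t)&=e^{-tL/\ep}U_\ep(t),\\
\hat U_\ep&=(\hat r_\ep,\hat\bm_\ep)=\Big(\operatorname{sgn}(\vr_\ep-1)\frac{\sqrt{2H(\vr_\ep)}}\ep,\ \frac{\bm_\ep}{\sqrt{\vr_\ep}}\Big),&\hat V_\ep(t)&=e^{-tL/\ep}\hat U_\ep(t).
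\end{align*}
The first set satisfies a wave equation, and the second measures the energy: $\|\hat V_\ep\|_\cH^2=2\cE_\ep$. We also define $\cW_\ep=(\cW^i_\ep)_i$ by
\[
\cW^i_\ep(t)=\int_0^tf_i(\theta^\ep_s)\cdot\mathrm dW_\ep(s).
\]
Its coordinates with constant $f_i$ are those of $W_\ep$.

\begin{theorem}\label{thm:main}
For $\ep\in(0,1)$ let $(\vr_\ep,\bu_\ep,W_\ep)$ be dissipative martingale solutions to \eqref{NS} whose initial energies $\cE_\ep(0)$ are bounded in probability. Then, in probability,
\[
\vr_\ep\to1\ \text{ in }L^\infty(0,T;L^\gamma),\qquad\bu_\ep-\hat\bm_\ep\to0\ \text{ in }L^2(Q).
\]
Every sequence $\ep\to0$ has a subsequence along which, jointly in law,
\begin{align*}
V_\ep&\to V\ \text{ in }C([0,T];\cH^{-3}),&\hat V_\ep&\to V\ \text{ in }L^2(0,T;\cH),\\
\cP\bu_\ep&\to\bu\ \text{ in }L^2(Q),&\bu_\ep&\to\bu\ \text{ in }\big(L^2(0,T;W^{1,2}),\text{weak}\big),
\end{align*}
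and $\cW_\ep\to\cW$ in $C([0,T];\R^{\mathbb N})$. Here $(V,\cW)$ is a martingale solution to the averaged system, and $\bu$ is the solenoidal velocity of $V$.
\end{theorem}

\begin{theorem}\label{thm:2d}
Let $N=2$. Then pathwise uniqueness holds for the averaged system. If, in Theorem \ref{thm:main}, $U_\ep(0)$ converges in law in $\cH^{-3}$, then the convergence holds for the whole family $\ep\to0$.
\end{theorem}

By \emph{smooth data} $V_0=(r_0,\bm_0)$ we mean $\vr_\ep(0)=1+\ep r_0/c$ and $\bm_\ep(0)=\bm_0$, with $V_0$ smooth and deterministic and $\ep$ small.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item Assume \eqref{affine}. Then $(\bu,W)$ in Theorem \ref{thm:main} solves \eqref{naive}. Suppose in addition that $N=2$, that the solutions share their stochastic basis and Wiener process, and that $\cP\bm_\ep(0)$ converges in probability in $W^{-3,2}$. Then $\cP\bu_\ep$ converges in probability in $L^2(Q)$.
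\item Assume that \eqref{affine} fails. Then for all smooth data in a nonempty open subset of $\cH$, and for every choice of solutions and of subsequence, the limit $\bu$ does not have the law of any martingale solution to \eqref{naive}.
\item Assume that \eqref{affine} fails. Then for all smooth data in a nonempty open subset of $\cH$, and for all solutions sharing their stochastic basis and Wiener process, $\cP\bu_\ep$ does not converge in probability in $L^2(Q)$ along any sequence $\ep\to0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorems \ref{thm:main}, \ref{thm:2d} and \ref{thm:sharp}(a) use \eqref{EI} only through the bound \eqref{bound} below. They therefore apply to the renormalized finite energy solutions considered in \cite{BFH16}. The limit inherits any moments of that bound, by \eqref{reg}. Unlike \cite{BFH16}, we allow initial vacuum and need no pointwise bound on $(\vr_\ep(0)-1)/\ep$.
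\end{remark}

\begin{remark}
For $N=3$ we claim convergence only along subsequences, because for $\Phi=0$ the averaged system contains the three-dimensional Navier--Stokes equations. The range $\gamma>N/2$ is that of the stochastic existence theory. Deterministic weak solutions on $\mathbb T^3$ were recently constructed for $\gamma>4/3$ \cite{HPZ}; our proof does not cover $\gamma\le3/2$ in dimension three.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We write $O(1)$ for random quantities that are bounded in probability as $\ep\to0$, and $o(1)$ for those that tend to zero in probability. Recall that, for continuous local martingales starting from zero, the supremum is $o(1)$ if and only if the quadratic variation at time $T$ is $o(1)$.

Since $\gamma>N/2$, we can fix exponents $a,p\in(N,\infty)$ such that
\begin{equation}\label{exp}
\frac1a\ge\frac12-\frac1N,\qquad\frac1\gamma+\frac2a+\frac1p\le1 .
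\end{equation}
In particular $W^{1,2}\subset L^a$ and $W^{1,p}\subset C(\T)$.

\subsection{Uniform bounds}

The function $H$ is comparable to $(\vr-1)^2$ on $[0,2]$ and to $\vr^\gamma$ on $[2,\infty)$. By \eqref{growth}, it follows that
\[
\frac12\int_{\T}\vr_\ep^{-1}|\bg(x,\vr_\ep,\bm_\ep)|_{\ell^2}^2\dd x\le C_0(1+\cE_\ep),
\]
with $C_0$ independent of $\ep$.

\begin{proposition}\label{prop:energy}
We have
\begin{equation}\label{bound}
\cE^*_\ep:=\sup_{t}\cE_\ep(t)+\int_0^T\|\nabla\bu_\ep\|_2^2\dd t=O(1).
\end{equation}
For deterministic data, moreover,
\begin{equation}\label{mean}
\E\,\cE_\ep(t)\le e^{C_0t}\big(1+\cE_\ep(0)\big)-1 .
\end{equation}
\end{proposition}

\begin{proof}
Let $Y(t)=1+\cE_\ep(0)+C_0\int_0^t(1+\cE_\ep)\dd s+M_E(t)$. By \eqref{EI},
\[
Y(t)\ge1+\cE_\ep(t)+\nu\int_0^t\|\nabla\bu_\ep\|_2^2\dd s.
\]
Hence $e^{-C_0t}Y$ is a nonnegative local supermartingale, which gives \eqref{mean}. The maximal inequality, applied on the event $\{\cE_\ep(0)\le R\}$, gives
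\[
\mathbb P\Big(\sup_te^{-C_0t}Y(t)>R',\ \cE_\ep(0)\le R\Big)\le\frac{1+R}{R'},
\]
and \eqref{bound} follows.
\end{proof}

\begin{corollary}\label{cor:bounds}
We have $\|\bu_\ep\|_{L^2(0,T;W^{1,2})}=O(1)$ and
\begin{gather}
\sup_t\|\vr_\ep-1\|_\gamma=o(1),\qquad\|\bu_\ep-\hat\bm_\ep\|_{L^2(Q)}=o(1),\qquad\sup_t\|U_\ep-\hat U_\ep\|_1=o(1),\label{small}\\
\sup_t\|\bg(\cdot,\vr_\ep,\bm_\ep)-\bg(\cdot,1,\hat\bm_\ep)\|_{L^1(\T;\ell^2)}=o(1).\label{gsmall}
\end{gather}
In particular, $U_\ep$ and $\bg(\cdot,\vr_\ep,\bm_\ep)$ are $O(1)$ in $L^1$, uniformly in time.
\end{corollary}

\begin{proof}
The first relation in \eqref{small} follows from $\int H(\vr_\ep)\dd x\le\ep^2\cE^*_\ep$. Since $|\sqrt\vr-1|^2\le|\vr-1|$, condition \eqref{exp} yields
\[
\|\bu_\ep-\hat\bm_\ep\|_2^2\le C\|\vr_\ep-1\|_\gamma\|\bu_\ep\|_{W^{1,2}}^2 .
\]
On the event where $\sup_t\|\vr_\ep-1\|_\gamma$ is small, this implies $\|\bu_\ep\|_{W^{1,2}}\le C(\|\hat\bm_\ep\|_2+\|\nabla\bu_\ep\|_2)$. The bound on $\bu_\ep$ and the second relation in \eqref{small} follow.

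Next, $\|\bm_\ep-\hat\bm_\ep\|_1\le\|\vr_\ep-1\|_1^{1/2}\|\hat\bm_\ep\|_2$. Taylor's formula near $\vr=1$ and the growth of $H$ give
\begin{equation}\label{taylor}
\big|\operatorname{sgn}(\vr-1)\sqrt{2H(\vr)}-c(\vr-1)\big|\le CH(\vr),
\end{equation}
so that $\|r_\ep-\hat r_\ep\|_1\le C\ep\cE_\ep^*$. This proves the third relation. Finally, \eqref{growth} gives
\[
|\bg(x,\vr,\bm)-\bg(x,1,\hat\bm)|_{\ell^2}\le C\big(|\vr-1|+|\vr-1|^\gamma+|\bm-\hat\bm|\big),
\]
which proves \eqref{gsmall}.
\end{proof}

\subsection{Acoustic equation}

We have the exact identities
\[
\ep^{-2}(\vr_\ep^\gamma-1)=\frac c\ep\,r_\ep+\frac{\gamma-1}2\,\hat r_\ep^2,\qquad\vr_\ep\bu_\ep\otimes\bu_\ep=\hat\bm_\ep\otimes\hat\bm_\ep.
\]
Hence \eqref{NS} takes the form
\begin{gather*}
\dd U_\ep=\ep^{-1}LU_\ep\dd t+\big(0,\ \mathbf F_\ep\dd t+\Phi(\vr_\ep,\bm_\ep)\dd W_\ep\big),\\
\mathbf F_\ep=-\dv(\hat\bm_\ep\otimes\hat\bm_\ep)-\frac{\gamma-1}2\nabla\hat r_\ep^2+\nu\Delta\bu_\ep+(\lambda+\nu)\nabla\dv\bu_\ep .
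\end{gather*}
Testing with $e^{tL/\ep}\Psi$, for a trigonometric polynomial $\Psi$, removes the singular term and gives
\begin{equation}\label{filtered}
\la V_\ep(t),\Psi\ra=\la V_\ep(0),\Psi\ra+\int_0^t\big[D_\Psi(\theta^\ep_s,\hat V_\ep)+R^\Psi_\ep\big]\dd s+M^\Psi_\ep(t).
\end{equation}
Here
\[
M^\Psi_\ep=\int_0^\cdot\sigma^\Psi_\ep\cdot\mathrm dW_\ep,\qquad\sigma^\Psi_\ep(t)=\big(\la\bg_j(\cdot,\vr_\ep,\bm_\ep),\bp_{\theta^\ep_t}\ra\big)_j,
\]
and $R^\Psi_\ep$ comes from replacing $\bu_\ep$ by $\hat\bm_\ep$ in the viscous term. By Corollary \ref{cor:bounds},
\begin{equation}\label{errors}
\|R^\Psi_\ep\|_{L^2(0,T)}=o(1),\qquad\sup_t\big|\sigma^\Psi_\ep(t)-\sigma_\Psi(\theta^\ep_t,\hat V_\ep(t))\big|_{\ell^2}=o(1).
\end{equation}

To pass to the limit in $D_\Psi$ we need strong compactness of $\hat r_\ep$. It comes from the following identity.

\begin{proposition}[Equipartition]\label{prop:equi}
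For every fixed $K\ge0$,
\[
\|\Pi_K^\perp\hat r_\ep\|_{L^2(Q)}^2=\|\Pi_K^\perp\cQ\bu_\ep\|_{L^2(Q)}^2+o(1).
\]
\end{proposition}

\begin{proof}
We drop the index $\ep$ and allow constants to depend on $K$.

\emph{The test function.} Set
\[
b(\vr)=\frac{2H(\vr)}{\vr^\gamma-1}=\frac2{\gamma-1}\Big(1-\gamma\,\frac{\vr-1}{\vr^\gamma-1}\Big),\qquad\eta(\vr)=\vr b'(\vr)-b(\vr)-1 .
\]
The function $b$ belongs to $C^1[0,\infty)$ and is smooth near $1$, with $b(1)=0$ and $b'(1)=1$. Both $b$ and $\vr b'$ are bounded. Thus $|b|+|\eta|\le C\min\{1,|\vr-1|\}$, and by \eqref{small}
\[
\delta:=\sup_t\big(\|b(\vr)\|_p+\|\eta(\vr)\|_p\big)=o(1).
\]
Equation \eqref{renorm} holds for this $b$. To see this, apply it to $b(n\tau(\vr/n))$, where $\tau$ is smooth, concave, equal to the identity on $[0,1]$ and eventually constant, and let $n\to\infty$ by dominated convergence. The equation can be written as
\[
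\partial_tb(\vr)+\dv\bu+\dv(b(\vr)\bu)+\eta(\vr)\dv\bu=0 .
\]

The operator $\mathcal R=\nabla\Delta^{-1}\Pi_K^\perp$ maps $L^s$ to $W^{1,s}$ for $1<s<\infty$, and $\mathcal R\dv=\Pi_K^\perp\cQ$. Let $\bs=\mathcal Rb(\vr)$. Then $\dv\bs=\Pi_K^\perp b(\vr)$ and
\[
\partial_t\bs=-\Pi_K^\perp\cQ\bu-\mathbf z,\qquad\mathbf z=\Pi_K^\perp\cQ(b(\vr)\bu)+\mathcal R(\eta(\vr)\dv\bu).
\]
Put $1/\kappa=1/a+1/p$. By \eqref{exp} we have $W^{1,2p/(p+2)}\subset L^\kappa$ and $1/\gamma+1/a\le1/\kappa'$. Therefore
\begin{equation}\label{psi}
\begin{gathered}
\|\bs\|_\infty+\|\nabla\bs\|_p\le C\delta,\qquad\|\mathbf z\|_\kappa\le C\delta\|\bu\|_{W^{1,2}},\\
\|\bm\|_{\kappa'}\le C\|\vr\|_\gamma\|\bu\|_{W^{1,2}},\qquad\|\bm\otimes\bu\|_{p'}\le C\|\vr\|_\gamma\|\bu\|_{W^{1,2}}^2 .
\end{gathered}
\end{equation}

\emph{Testing the momentum equation.} We claim that
\begin{equation}\label{tested}
\begin{aligned}
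&\frac1{\ep^2}\int_0^T\la\vr^\gamma-1,\Pi_K^\perp b(\vr)\ra\dd t-\int_0^T\la\bm,\Pi_K^\perp\cQ\bu\ra\dd t\\
&\quad=\big[\la\bm,\bs\ra\big]_0^T-\int_0^T\la\bs,\Phi(\vr,\bm)\dd W\ra\\
&\qquad+\int_0^T\big[\la\bm,\mathbf z\ra-\la\bm\otimes\bu,\nabla\bs\ra+(\lambda+2\nu)\la\dv\bu,\dv\bs\ra\big]\dd t .
\end{aligned}
\end{equation}
Indeed, let $J_n$ denote the Fej\'er means. The finitely many Fourier coefficients of $J_n\bs$ are adapted and absolutely continuous in time, so the product rule applies to $\la\bm,J_n\bs\ra$. Now let $n\to\infty$. In the pressure term we move $J_n$ onto $\vr^\gamma-1\in L^1$ and use that $\Pi_K^\perp b(\vr)$ is bounded. The stochastic integral converges because $J_n\bs\to\bs$ uniformly in $x$ and boundedly in $t$. The remaining terms converge by \eqref{psi} and dominated convergence. This proves \eqref{tested}.

By \eqref{psi} and Corollary \ref{cor:bounds}, the quadratic variation of the stochastic integral in \eqref{tested} is $\delta^2O(1)$, and the other terms on the right are $\delta\,O(1)$. Hence the right-hand side is $o(1)$.

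\emph{The left-hand side.} First,
\[
\big|\la\bm,\Pi_K^\perp\cQ\bu\ra-\|\Pi_K^\perp\cQ\bu\|_2^2\big|\le C\|\vr-1\|_\gamma\|\bu\|_{W^{1,2}}^2,
\]
and the time integral of this bound is $o(1)$. Second, the choice of $b$ gives exactly
\[
\ep^{-2}\la\vr^\gamma-1,b(\vr)\ra=\|\hat r\|_2^2 .
\]
Third, $\vr^\gamma-1-\gamma(\vr-1)$ and $b(\vr)-(\vr-1)$ are both bounded in modulus by $CH(\vr)$. Together with \eqref{taylor}, this shows that
\[
\ep^{-1}(\vr^\gamma-1)=c\,\hat r+o(1),\qquad\ep^{-1}b(\vr)=c^{-1}\hat r+o(1)\qquad\text{in }L^\infty(0,T;L^1).
\]
Since $\Pi_K$ maps $L^1$ to $L^\infty$, we obtain $\ep^{-2}\la\vr^\gamma-1,\Pi_Kb(\vr)\ra=\|\Pi_K\hat r\|_2^2+o(1)$, uniformly in time. Inserting these three facts into \eqref{tested} proves the proposition.
\end{proof}

By \eqref{small}, we have $\sup_t\|\Pi_K(\hat V_\ep-V_\ep)\|_\cH=o(1)$. Combining this with the proposition and the isometry of $S_\theta$, we find for every $K\ge1$
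\begin{equation}\label{tail}
\|\hat V_\ep-\Pi_KV_\ep\|_{L^2(0,T;\cH)}^2\le2\|\Pi_K^\perp\bu_\ep\|_{L^2(Q)}^2+o(1)\le2K^{-2}\cE^*_\ep+o(1).
\end{equation}

\subsection{Compactness}

Fix a sequence $\ep\to0$. Let $M_\ep=(M_\ep^\Psi)_\Psi$, where $\Psi$ runs through the real trigonometric basis of $\cH$.

\begin{proposition}\label{prop:tight}
The laws of $X_\ep=(V_\ep,\hat V_\ep,\cW_\ep,M_\ep,\cE^*_\ep)$ are tight on the Polish space
\[
C([0,T];\cH^{-3})\times L^2(0,T;\cH)\times C([0,T];\R^{\mathbb N})^2\times\R .
\]
\end{proposition}

\begin{proof}
The integrand $\sigma^\Psi_\ep$ is $O(1)$ in $L^\infty(0,T;\ell^2)$. Truncating it and applying the Burkholder--Davis--Gundy inequality and Kolmogorov's criterion, we obtain
\begin{equation}\label{holder}
\|M^\Psi_\ep\|_{C^{1/4}[0,T]}=O(1).
\end{equation}
The same holds for each $\cW^i_\ep$. The drift in \eqref{filtered} is $O(1)$ in $L^2(0,T)$, so $\la V_\ep,\Psi\ra$ is also $O(1)$ in $C^{1/4}$. Since $L^1\subset W^{-2,2}$, we have $\sup_t\|V_\ep\|_{\cH^{-2}}=O(1)$. Tightness of $V_\ep$, $\cW_\ep$ and $M_\ep$ now follows from the Arzel\`a--Ascoli theorem.

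In particular, $\Pi_KV_\ep$ is tight in $L^2(0,T;\cH)$ for each $K$. By \eqref{tail}, for every $\delta>0$ there is thus a compact subset of $L^2(0,T;\cH)$ whose $\delta$-neighbourhood contains $\hat V_\ep$ with probability at least $1-\delta$, for all small $\ep$. For a sequence of laws on a Polish space, this implies tightness.
\end{proof}

We pass to a subsequence along which $X_\ep$ converges in law to some $X=(V,\hat V,\cW,M,\cE^*)$. Since $\Pi_K(\hat V_\ep-V_\ep)=o(1)$ for all $K$, we have $\hat V=V$. Skorokhod's representation theorem and Lemma \ref{lem:avg} give the following principle. If $F$ is continuous on $\G\times\cH$ with at most quadratic growth, then
\begin{equation}\label{principle}
\int_0^\cdot F(\theta^\ep_s,\hat V_\ep)\dd s\to\int_0^\cdot\!\int_\G F(\theta,V)\dd\theta\dd s\quad\text{in law in }C[0,T].
\end{equation}
This convergence holds jointly with that of $X_\ep$, and jointly for countably many $F$.

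\subsection{Identification of the limit}

\emph{Regularity.} For each $K$,
\[
\sup_t\|\Pi_KV_\ep\|_\cH^2\le2\cE^*_\ep+o(1),\qquad\int_0^T\|\nabla\Pi_K\hat\bm_\ep\|_2^2\dd t\le\cE^*_\ep+o(1).
\]
We let $\ep\to0$, using \eqref{principle} with $F=\|\nabla\Pi_K\bm_\theta\|_2^2$ and Lemma \ref{lem:id}(a), and then let $K\to\infty$. This gives
\begin{equation}\label{reg}
\sup_t\|V\|_\cH^2\le2\cE^*,\qquad\int_0^T\|\nabla V\|_2^2\dd t\le2\cE^* .
\end{equation}
Hence the paths of $V$ lie in $C_w([0,T];\cH)\cap L^2(0,T;\cH^1)$.

\emph{The equation.} From \eqref{filtered}, \eqref{errors} and \eqref{principle} we get
\[
M^\Psi(t)=\la V(t)-V(0),\Psi\ra-\int_0^t\!\int_\G D_\Psi(\theta,V)\dd\theta\dd s .
\]
In the same way, the brackets converge in law, jointly with $X_\ep$:
\begin{equation}\label{brackets}
\begin{aligned}
\qv{M^\Psi_\ep}&=\int_0^\cdot|\sigma^\Psi_\ep|^2\dd s\to\int_0^\cdot\|\sigma_\Psi(\cdot,V)\|_{\mathfrak V}^2\dd s,\\
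\qv{M^\Psi_\ep,\cW^i_\ep}&=\int_0^\cdot\sigma^\Psi_\ep\cdot f_i(\theta^\ep_s)\dd s\to\int_0^\cdot\big(\sigma_\Psi(\cdot,V),f_i\big)_{\mathfrak V}\dd s,\\
\qv{\cW^i_\ep,\cW^l_\ep}&=\int_0^\cdot f_i(\theta^\ep_s)\cdot f_l(\theta^\ep_s)\dd s\to\delta_{il}\,t .
\end{aligned}
\end{equation}

We now use the following standard fact \cite[Proposition IX.1.17]{JS}. If continuous local martingales converge in law, jointly with continuous adapted processes, then the limit is a local martingale for the filtration generated by all the limit processes. We apply it to $M_\ep^\Psi$ and $\cW_\ep^i$, and to the products appearing in \eqref{brackets} minus their brackets.

It follows that $M^\Psi$ and $\cW^i$ are local martingales for the augmented filtration of $(V,\cW)$, and that their brackets are the limits in \eqref{brackets}. By L\'evy's theorem, $\cW$ is a cylindrical Wiener process for this filtration. By Parseval's identity in $\mathfrak V$,
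\[
M^\Psi-\sum_i\int_0^\cdot\big(\sigma_\Psi(\cdot,V),f_i\big)_{\mathfrak V}\dd\cW^i
\]
has zero quadratic variation. This proves \eqref{avg}. The identification through cross variations follows \cite{BO}, as does that of \cite{BFH16}.

\emph{The velocities.} The field $\cP\hat\bm_\ep$ is the solenoidal velocity of $\hat V_\ep$. Hence \eqref{small} gives $\cP\bu_\ep\to\bu$ in law in $L^2(Q)$. Next, \eqref{principle} with $F=\la\bm_\theta,\bp\ra$ and Lemma \ref{lem:id}(a) give
\[
\int_0^\cdot\la\bu_\ep,\bp\ra\dd s\to\int_0^\cdot\la\bu,\bp\ra\dd s
\]
in law, jointly with $X_\ep$, for all trigonometric polynomials $\bp$. Countably many of these functionals metrize the weak topology on the balls of $L^2(0,T;W^{1,2})$. These balls are weakly compact, and $\bu_\ep$ is $O(1)$ in this space. Therefore $\bu_\ep\to\bu$ in law for the weak topology. Together with \eqref{small}, this completes the proof of Theorem \ref{thm:main}.\qed

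\section{Proof of Theorem \ref{thm:2d}}\label{sec:2d}

Write \eqref{avg} as
\[
\dd V=[AV+B(V,V)]\dd t+\Sigma(V)\dd\cW.
\]
Here $A$ and the symmetric bilinear map $B$ come from the linear and quadratic parts of $\int_\G D_\Psi\dd\theta$, and $\Sigma(V)^*\Psi=\sigma_\Psi(\cdot,V)$.

The operator $A$ maps $\cH^1$ to $\cH^{-1}$. Since $\lambda+\nu\ge0$, Lemma \ref{lem:id}(a) gives $\la AV,V\ra\le-\frac\nu2\|\nabla V\|_2^2$. Since $S_\theta$ is an isometry of $\cH^{1/2}$, which embeds in $L^4(\mathbb T^2)$, we have
\[
\|B(V,V')\|_{\cH^{-1}}\le C\|V\|_{\cH^{1/2}}\|V'\|_{\cH^{1/2}} .
\]
Parseval's identity and \eqref{growth} bound the Hilbert--Schmidt norm:
\[
\|\Sigma(V)-\Sigma(V')\|_{\rm HS}^2=\int_\G\sum_j\|\bg_j(\cdot,1,\bm_\theta)-\bg_j(\cdot,1,\bm'_\theta)\|_2^2\dd\theta\le C\|V-V'\|_\cH^2 .
\]
Likewise $\|\Sigma(0)\|_{\rm HS}<\infty$.

Let $V,V'$ be two solutions with the same stochastic basis, noise and initial value, and let $Y=V-V'$. By interpolation,
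\[
\zeta=1+\|V\|_{\cH^{1/2}}^4+\|V'\|_{\cH^{1/2}}^4\in L^1(0,T)\quad\text{a.s.}
\]
Hence the drifts lie in $L^2(0,T;\cH^{-1})$, and It\^o's formula \cite{KR} applies to $\|Y\|_\cH^2$. By Young's inequality,
\[
2|\la B(V+V',Y),Y\ra|\le C\zeta^{1/4}\|Y\|_\cH^{1/2}\|Y\|_{\cH^1}^{3/2}\le\nu\|\nabla Y\|_2^2+C\zeta\|Y\|_\cH^2 .
\]
For $C$ large, $\exp(-C\int_0^t\zeta\dd s)\|Y(t)\|_\cH^2$ is therefore a nonnegative local supermartingale starting from zero. Thus $Y=0$.

By the Yamada--Watanabe theorem \cite{Ku}, the law of $(V,\cW)$ is determined by that of $V(0)$. Since $V_\ep(0)=U_\ep(0)$, all the limit points in Theorem \ref{thm:main} have the same law.\qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

In this section $\bp$ denotes a solenoidal trigonometric polynomial. We first characterize \eqref{affine} in terms of the averaged noise. The proof uses travelling acoustic waves and, as is customary in compensated compactness, rapidly oscillating shear flows.

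\begin{proposition}\label{prop:rigid}
Condition \eqref{affine} is equivalent to each of the following:
\begin{enumerate}[label={\rm(\roman*)}]
\item $\Gamma_{\bp}(\bu+\bw_\theta)$ is independent of $\theta$, for all $V\in\cH$ and all $\bp$;
\item $\int_\G|\Gamma_{\bp}(\bu+\bw_\theta)|^2\dd\theta=|\Gamma_{\bp}(\bu)|^2$, for all $V\in\cH$ and all $\bp$.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition \eqref{affine} implies (i), because $\la\bw_\theta,\bp\ra=0$.

Assume (i), and let $\bw$ be a gradient trigonometric polynomial. With $\Lambda=(-\Delta)^{1/2}$, the velocity of $e^{\tau L}(r,\bu)$ is $\bu-\nabla\Lambda^{-1}\sin(c\tau\Lambda)r$. For small $\tau>0$ we can choose $r$ so that this equals $\bu+\bw$. Hence $\Gamma_{\bp}(\bu+\bw)=\Gamma_{\bp}(\bu)$. By density this holds for all gradients $\bw\in L^2$, and (ii) follows.

It remains to deduce \eqref{affine} from (ii). We write $\delta^2_\xi f(\bq)=f(\bq+\xi)+f(\bq-\xi)-2f(\bq)$.

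\emph{Step 1: travelling waves.} Let $\bu\in L^2$ be solenoidal, $k\in\Z^N\setminus\{0\}$ and $\be=k/|k|$. Let $\Theta$ be a $2\pi$-periodic step function with mean zero, which takes the values $a_l$ on fractions $\mu_l$ of a period. For
\[
V=\big(\Theta(nk\cdot x),\ \bu+\be\,\Theta(nk\cdot x)\big),\qquad n\in\mathbb N,
\]
the group $e^{\tau L}$ merely shifts the argument of $\Theta$ by $-cn|k|\tau$. Averages over $\G$ are time averages, by Lemma \ref{lem:avg}. Hence (ii) reads
\[
\frac1{2\pi}\int_0^{2\pi}\big|\Gamma_{\bp}\big(\bu+\be\,\Theta(nk\cdot x-s)\big)\big|^2\dd s=|\Gamma_{\bp}(\bu)|^2 .
\]
We apply the Riemann--Lebesgue lemma to the finitely many functions $\bg(\cdot,1,\bu+a_l\be)\cdot\bp\in L^1(\T;\ell^2)$. As $n\to\infty$, it gives
\[
\Big|\sum_l\mu_l\,\Gamma_{\bp}(\bu+a_l\be)\Big|=|\Gamma_{\bp}(\bu)| .
\]
Let $\xi$ be a multiple of $\be$, and put $y_0=\Gamma_{\bp}(\bu)$ and $y_1=\frac12[\Gamma_{\bp}(\bu+\xi)+\Gamma_{\bp}(\bu-\xi)]$. The weights $(\frac12,\frac12)$ and $(\frac14,\frac12,\frac14)$ give
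\[
|y_1|=|y_0|=\big|\tfrac12(y_0+y_1)\big|.
\]
Thus $y_0=y_1$, by strict convexity of $\ell^2$. Now take $\bp$ constant. For every $j$ and $\xi\in\mathbb Q^N$, we find that $f=\delta^2_\xi\bg_j(\cdot,1,\cdot)$ satisfies
\begin{equation}\label{null}
\int_{\T}f(x,\bu(x))\dd x=0\quad\text{for all solenoidal }\bu\in L^2 .
\end{equation}

\emph{Step 2: shear flows.} Since $N\ge2$, there is $k\in\Z^N\setminus\{0\}$ orthogonal to $\xi$. Let $\Theta$ take the values $\pm1$ on half a period each. For $\bq\in\R^N$ and a measurable set $E\subset\T$, put
\[
\bv_n=\bq+\mathbf 1_E(x)\,\xi\,\Theta(nk\cdot x).
\]
Then $\cQ\bv_n\to0$ in $L^2$. Indeed, after approximating $\mathbf 1_E$ and then $\Theta$ in $L^2$ by trigonometric polynomials, it suffices to observe that, for $l\in\Z^N$ and $l'\in\Z\setminus\{0\}$,
\[
\big\|\cQ\big(\xi e^{i(l+nl'k)\cdot x}\big)\big\|_2=\frac{|\xi\cdot l|}{|l+nl'k|}\to0 .
\]
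The function $f$ is bounded and Lipschitz in $\bq$. Applying \eqref{null} to $\cP\bv_n$ and to the constant $\bq$, and letting $n\to\infty$, we obtain $\int_E\delta^2_\xi f(x,\bq)\dd x=0$.

As $E$ is arbitrary and $f$ is continuous, $\delta^2_\xi f=0$. So $n\mapsto\bg_j(x,1,\bq+n\xi)$ is a polynomial of degree at most three on $\Z$. It grows at most linearly, hence it is affine, and $f=0$. By continuity this holds for all $\xi\in\R^N$. Therefore
\[
\bg_j(x,1,\bq)=\bh_j(x)+A_j(x)\bq
\]
with a continuous matrix field $A_j$.

\emph{Step 3: the matrices.} Since $\int_\G\bw_\theta\dd\theta=0$, condition (ii) now says that
\[
\int_\G\sum_j\la A_j\bw_\theta,\bp\ra^2\dd\theta=0.
\]
By continuity in $\theta$, we get $\la A_j\bw,\bp\ra=0$ for all gradients $\bw$ and all $\bp$. Complexify, and take $\bw=ke^{ik\cdot x}$ and $\bp=\xi e^{-i(k+n)\cdot x}$ with $\xi\perp k+n$. This shows that the Fourier coefficients of $A_j$ satisfy
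\[
\widehat{A_j}(n)\,k\in\mathbb C\,(k+n)\qquad\text{for all }k,n\in\Z^N .
\]
For $n=0$, every nonzero integer vector is an eigenvector, so $\widehat{A_j}(0)=\alpha_jI$. For $n\ne0$ and $k$ not parallel to $n$, we use both $k$ and $2k$ to get
\[
\widehat{A_j}(n)k\in\mathbb C(k+n)\cap\mathbb C(2k+n)=\{0\}.
\]
Such vectors $k$ span $\R^N$, so $\widehat{A_j}(n)=0$. Thus $A_j=\alpha_jI$.
\end{proof}

The next lemma carries an identity along the limit process back to the data.

\begin{lemma}\label{lem:initial}
Let $V$ be a limit from Theorem \ref{thm:main} for smooth data $V_0$, and let $F:\cH\to\R$ be continuous. If $F(V(t))=0$ for a.e.\ $(\omega,t)$, then $F(V_0)=0$.
\end{lemma}

\begin{proof}
We have $V(0)=V_0$ and $2\cE_\ep(0)\to\|V_0\|_\cH^2$. By \eqref{mean} and Fatou's lemma,
\[
\limsup_{t\to0}\ \E\int_0^1\|V(ts)\|_\cH^2\dd s\le\|V_0\|_\cH^2 .
\]
By weak continuity, $\la V(ts),V_0\ra\to\|V_0\|_\cH^2$ a.e.\ on $\Omega\times(0,1)$ as $t\to0$. The bound just obtained makes this a convergence in $L^1$. Hence $V(t\,\cdot)\to V_0$ in $L^2(\Omega\times(0,1);\cH)$, and the claim follows from the continuity of $F$.
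\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(a) Under \eqref{affine} we have $\Gamma_{\bp}(\bu+\bw_\theta)=\Gamma_{\bp}(\bu)$. Thus \eqref{trueweak} is the weak form of \eqref{naive}, driven by $W$.

For $N=2$, pathwise uniqueness holds for \eqref{naive}, by the argument of Section \ref{sec:2d}. Let $\bu_0$ be the limit of $\cP\bm_\ep(0)$. By the Yamada--Watanabe theorem there is a measurable map $\mathcal S$, the same for all subsequences, such that
\[
(\cP\bu_\ep,\bu_0,W)\to(\mathcal S(\bu_0,W),\bu_0,W)\quad\text{in law}.
\]
Approximating $\mathcal S$ in measure by continuous maps, we conclude that $\cP\bu_\ep\to\mathcal S(\bu_0,W)$ in probability.

(b) By Proposition \ref{prop:rigid}, there is $\bp$ for which the continuous function
\[
F(V)=\int_\G|\Gamma_{\bp}(\bu+\bw_\theta)|^2\dd\theta-|\Gamma_{\bp}(\bu)|^2
\]
is not identically zero. Take smooth data in the open set $\{F\ne0\}$. By \eqref{trueweak}, the quadratic variation of $\cM_{\bp}(\bu)$ is
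\[
\int_0^t\!\int_\G|\Gamma_{\bp}(\bu+\bw_\theta)|^2\dd\theta\dd s.
\]
Suppose that $\bu$ has the law of a solution to \eqref{naive}. The quadratic variation is a limit in probability of sums of squared increments, which are functionals of $\bu$ alone. Hence it also equals $\int_0^t|\Gamma_{\bp}(\bu)|^2\dd s$. Then $F(V(t))=0$ a.e., which contradicts Lemma \ref{lem:initial}.

(c) By Proposition \ref{prop:rigid}, there is $\bp$ for which
\[
F(V)=\int_\G|\Gamma_{\bp}(\bu+\bw_\theta)|^2\dd\theta-\Big|\int_\G\Gamma_{\bp}(\bu+\bw_\theta)\dd\theta\Big|^2
\]
is not identically zero. Take smooth data in $\{F\ne0\}$, and put $\Psi=(0,\bp)$. Suppose that $\cP\bu_\ep$ converges in probability along a sequence. We may assume that the conclusions of Section \ref{sec:main} hold along it.

Fix the initial value in the definition of $\cM_{\bp}$ to be $\cP\bm_0$. Then $\cM_{\bp}$ is continuous from $L^2(Q)$ to $L^2(0,T)$. The pair $(M_\ep^\Psi,\cM_{\bp}(\cP\bu_\ep))$ converges in law to $(M^\Psi,M^\Psi)$, so its two entries differ by $o(1)$. Hence $M^\Psi_\ep$ is Cauchy in probability in $L^2(0,T)$, and by \eqref{holder} also in $C[0,T]$.

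All these martingales are integrals against the same $W$. Their integrands $\sigma^\Psi_\ep$ therefore converge in probability in $L^2(0,T;\ell^2)$. If $f_i$ is not constant, then $f_i(\theta^\ep_\cdot)$ tends weakly to zero in that space, and so $\qv{M^\Psi_\ep,\cW^i_\ep}=o(1)$. By \eqref{brackets}, $\sigma_\Psi(\cdot,V(t))$ is then orthogonal to all nonconstant $f_i$ for a.e.\ $(\omega,t)$. This means $F(V(t))=0$ a.e., again contradicting Lemma \ref{lem:initial}.
\end{proof}

The limit can differ from \eqref{naive} even for a linear noise and a fluid starting from rest.

\begin{example}\label{ex}
Let $\bg_1=\vr\cos(x_1)\be_1$, $\bg_2=q_1\be_2$ and $\bg_j=0$ for $j\ge3$. Take $\vr_\ep(0)=1$ and $\bm_\ep(0)=0$. Since $\bg_1(\cdot,1,\bq)$ is a gradient, $\bu\equiv0$ solves \eqref{naive}, and for $N=2$ it is the only solution. However, every limit in Theorem \ref{thm:main} satisfies $\bu\not\equiv0$ almost surely.

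Indeed, on the event $\{\bu\equiv0\}$ the quadratic variation of \eqref{trueweak} with $\bp=\cos(x_1)\be_2$ vanishes. Hence $\la\bm_\theta(t),\cos(x_1)\be_1\ra=0$ for all $t$ and $\theta$. In particular, $\la V,\Psi\ra\equiv0$ for $\Psi=(0,\cos(x_1)\be_1)$. But the velocity of $S_\theta\Psi$ is $\cos(\theta_1)\cos(x_1)\be_1$. So, by \eqref{avg}, the coefficient $\bg_1$ alone contributes $t/8$ to the quadratic variation of $\la V,\Psi\ra$. The event therefore has probability zero.
\end{example}

\appendix
\section{Averaging over the acoustic group}

\begin{lemma}\label{lem:avg}
Let $F:\G\times\cH\to\R$ be continuous with $|F(\theta,V)|\le C(1+\|V\|_\cH^2)$. If $v_\ep\to v$ in $L^2(0,T;\cH)$, then, uniformly in $t\in[0,T]$,
\[
\int_0^tF(\theta^\ep_s,v_\ep(s))\dd s\to\int_0^t\!\int_\G F(\theta,v(s))\dd\theta\dd s .
\]
\end{lemma}

\begin{proof}
Since $\G$ is compact, $V\mapsto F(\cdot,V)$ is continuous from $\cH$ to $C(\G)$. By Vitali's theorem, $F(\cdot,v_\ep)\to F(\cdot,v)$ in $L^1(0,T;C(\G))$. Both sides are controlled by the norm of this space. By density, it is enough to consider integrands $\mathbf 1_I(s)\exp(i\sum_dn_d\theta_d)$, with $I$ an interval and finitely many nonzero integers $n_d$. The square roots of the square-free integers are linearly independent over $\mathbb Q$. Unless all $n_d$ vanish, the left-hand side is therefore of order $\ep$ and the right-hand side is zero. If all $n_d$ vanish, the two sides agree.
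\end{proof}

Part (b) of the next lemma is the cancellation found by Lions and Masmoudi \cite{LM1,LM2}.

\begin{lemma}\label{lem:id}
Let $V\in\cH$.
\begin{enumerate}
\item We have $\int_\G\bw_\theta\dd\theta=0$. If $V\in\cH^1$, then $\int_\G\|\nabla\bm_\theta\|_2^2\dd\theta\ge\frac12\|\nabla V\|_2^2$.
\item If $\Psi=(0,\bp)$ with $\bp$ solenoidal, then
$\int_\G D_\Psi(\theta,V)\dd\theta=\la\bu\otimes\bu,\nabla\bp\ra+\nu\la\bu,\Delta\bp\ra$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For each $k\ne0$, the two acoustic eigenfunctions are multiplied by distinct nontrivial characters, which are orthogonal on $\G$ and have mean zero. Each eigenfunction carries half of its squared norm in the velocity component. The solenoidal part lies entirely in that component. Both claims follow from Parseval's identity.

(b) Here $S_\theta\Psi=\Psi$. By (a), it suffices to show that $\int_\G\la\bw_\theta\otimes\bw_\theta,\nabla\bp\ra\dd\theta=0$, and by density we may take $V$ smooth. For a gradient $\bw$ we have $\dv(\bw\otimes\bw)=\bw\dv\bw+\frac12\nabla|\bw|^2$. Hence, along $\theta=\iota(\tau)$,
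\[
\frac{\mathrm d}{\mathrm d\tau}\la r_\theta\bw_\theta,\bp\ra=-c\,\la\bw_\theta\dv\bw_\theta+r_\theta\nabla r_\theta,\bp\ra=c\,\la\bw_\theta\otimes\bw_\theta,\nabla\bp\ra .
\]
The derivative of a bounded function has time average zero. By Lemma \ref{lem:avg}, this time average is the average over $\G$.
\end{proof}

\end{document}
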